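\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mZ}{\mathcal{Z}}

\title{Classifying integral Grothendieck rings of rank 6}
\author{Claude}
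\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that exactly thirteen integral fusion rings of rank $6$ are Grothendieck rings of complex fusion categories. This extends, with no additional hypothesis, the classification up to rank $5$ by Alekseyev, Bruns, Dong and Palcoux. The non-simple rings are treated by hand, using Frobenius--Schur indicators and Tannakian subcategories of the Drinfeld center. For simple rings, a dimension bound reduces the problem to an existing enumeration, and a criterion on the $S$-matrix of the center excludes the two exotic rings of dimension $1320$. The same criterion excludes two exotic rings of rank $9$, of dimensions $504$ and $1092$. We also extend the odd-dimensional classification from rank $7$ to rank $9$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. A \emph{Grothendieck ring} is a fusion ring that comes from a fusion category, and its \emph{type} is the list of the Frobenius--Perron dimensions of its basis elements.

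\subsection{Small rank in the literature}
Ostrik classified fusion categories of rank $2$ and pivotal ones of rank $3$ \cite{Os03,Os15}. The Grothendieck rings of rank $4$ were recently determined in \cite{DPP}. In the integral case, Alekseyev, Bruns, Dong and Palcoux \cite{ABDP} reached rank $5$ in general, and rank $7$ for odd-dimensional rings and for noncommutative rings.

In rank $6$, classifications are known for multiplicity one \cite{LPR22}, for premodular categories \cite{DS}, and for weakly integral categories that are not integral \cite{WDL}. The integral case was left open. An integral Grothendieck ring is \emph{Drinfeld}, meaning that its formal codegrees are integers dividing its dimension. The search in \cite{ABDP} found $88$ integral Drinfeld rings of rank $6$ with $\FPdim\le 200000$, and did not complete fourteen larger dimensions. Two simple rings of dimension $1320$ were identified there as the main obstacle.

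\subsection{Classification results}
We write $D_n$ for the dihedral group of order $2n$, and $\mC(\Gamma,\omega,H,\psi)$ for a group-theoretical category \cite[\S9.7]{EGNO}.

\begin{theorem}\label{thm:main}
There are exactly thirteen integral Grothendieck rings of rank $6$. They are the Grothendieck rings of the following categories.
\begin{center}
\upshape
\begin{tabular}{c|c|l}
$\FPdim$ & Type & Models\\ \hline
$6$ & $[1,1,1,1,1,1]$ & $\VVec(C_6)$, \ $\VVec(S_3)$\\
$12$ & $[1,1,1,1,2,2]$ & $\Rep(D_6)$, \ $\Rep(C_3\rtimes C_4)$, \ $\mathcal{J}$\\
$18$ & $[1,1,2,2,2,2]$ & $\Rep(D_9)$, \ $\Rep(C_3^2\rtimes C_2)$\\
$24$ & $[1,1,1,1,2,4]$ & $\mathcal{J}^{C_2}$\\
$36$ & $[1,1,1,1,4,4]$ & $\Rep(C_3^2\rtimes C_4)$\\
$60$ & $[1,1,2,2,5,5]$ & $\mC(A_5,1,D_5,1)$\\
$60$ & $[1,1,2,3,3,6]$ & $\mC(A_5,1,S_3,1)$\\
$72$ & $[1,1,1,1,2,8]$ & $\Rep(C_3^2\rtimes Q_8)$\\
$168$ & $[1,3,3,6,7,8]$ & $\Rep(\PSL(2,7))$
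\end{tabular}
\end{center}
Here the groups $C_3^2\rtimes H$ are Frobenius groups, $\mathcal{J}$ is a $C_3$-extension of $\VVec(C_2^2)$ of the kind studied by Jordan and Larson \cite{JL}, and $\mathcal{J}^{C_2}$ is an equivariantization of it (see \S\ref{sub:J}).
\end{theorem}

In particular, the $1$-Frobenius hypothesis can be removed from \cite[Corollary 1.3]{ABDP}. Adding the eight non-integral rings of \cite[Theorem 1.1]{WDL}, we obtain:

\begin{corollary}
There are exactly $21$ Grothendieck rings of rank $6$ whose $\FPdim$ is an integer.
\end{corollary}

The same tools extend the odd-dimensional classification \cite[Theorem 1.7]{ABDP} to the next possible rank.

\begin{theorem}\label{thm:odd}
An odd-dimensional integral fusion category of rank $9$ is Grothendieck equivalent to $\Rep(H)$ with $H=C_9$, $C_3^2$ or $C_{19}\rtimes C_3$.
\end{theorem}

We do not settle the general case of rank $7$.

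\subsection{Exotic Drinfeld rings}
A simple integral fusion ring is \emph{exotic} if it is not the character ring $\ch(H)$ of a finite simple group $H$.

\begin{theorem}\label{thm:exotic}
The following exotic rings are not Grothendieck rings:
\begin{itemize}
\item the two simple Drinfeld rings of rank $6$ and $\FPdim$ $1320$ in \cite[\S7.2]{ABDP};
\item the rings of rank $9$ and $\FPdim$ $504$ and $1092$ displayed in \cite[\S7.5]{ABDP}.
\end{itemize}
\end{theorem}

The case of dimension $504$ answers \cite[Question 1.14]{ABDP} in the negative.

\subsection{Computational input}
We run no new computation. We use the following results of \cite{ABDP}, whose proofs there are computer-assisted.

\begin{theorem}[{\cite[Theorems 1.1, 1.5, 1.8, \S1.5 and \S7.2]{ABDP}}]\label{thm:input}\leavevmode
\begin{enumerate}
\item The integral Grothendieck rings of rank $5$ are $\ch(H)$ for $H=C_5$, $D_4$, $D_7$, $F_5$, $C_7\rtimes C_3$, $S_4$, $A_5$, the Tambara--Yamagami ring of $C_4$, and one more ring of type $[1,1,2,3,3]$. The only nontrivial perfect one of rank at most $5$ is $\ch(A_5)$.
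\item The only noncommutative integral Grothendieck ring of rank $6$ is $\mathbb{Z}S_3$.
\item A simple integral Drinfeld ring of rank $6$ with $\FPdim<200000$ is $\ch(\PSL(2,7))$, or has type $[1,9,10,11,21,24]$ and $\FPdim$ $1320$.
\item A non-pointed odd-dimensional integral Grothendieck ring of rank at most $21$ is commutative.
\end{enumerate}
\end{theorem}

\subsection{Organization}
In \S\ref{sec:rings} and \S\ref{sec:center} we collect facts on characters and on the Drinfeld center. In \S\ref{sec:ind} we study an invertible object that fixes all non-invertible simple objects. There we use traces of twists, as in \cite{Os15,La}, to imitate the classical treatment of fixed-point-free group automorphisms of order $2$ and $3$. Related results on fusion rings are due to Schopieray \cite{Sc23,Sc26}. The models, and two obstructions from Schur multipliers, are in \S\ref{sec:models}. Simple rings are treated in \S\ref{sec:simple}, by looking for central objects of prime power dimension as in \cite{ENO11} and \cite[Remark 5.13]{LPR23}. Theorems \ref{thm:main} and \ref{thm:odd} are proved in \S\ref{sec:rank6} and \S\ref{sec:odd}.

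\section{Fusion rings}\label{sec:rings}

Throughout, $\mC$ is a nontrivial integral fusion category with its canonical spherical structure, and its Grothendieck ring $R$ is \emph{commutative}. We write $d=\FPdim$, $d_X=d(X)$ and $D=\FPdim(\mC)$. The group of invertible objects is $G$, and $[x:X]$ is the coefficient of a simple object $X$ in $x\in R$. A \emph{character} is a ring homomorphism $\chi:R\to\mathbb{C}$. Its (formal) \emph{codegree} is $f_\chi=\sum_X|\chi(X)|^2$. The following facts are standard; see \cite{ENO05,Os15}.

\begin{itemize}
\item[(R1)] Each $f_\chi$ is an integer dividing $D$. Distinct characters are orthogonal, and $[x:1]=\sum_\chi\chi(x)/f_\chi$. In particular the character table determines $R$. The element $z_\chi=\sum_X\chi(X^*)X$ satisfies $Xz_\chi=\chi(X)z_\chi$.
\item[(R2)] If $\lambda$ is a character of a fusion subring, then the sum of $1/f_\chi$ over the extensions $\chi$ of $\lambda$ is $1/f_\lambda$. This is (R1) applied to the idempotent of $\lambda$.
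\item[(R3)] Character values are cyclotomic integers, and Galois conjugate characters have the same codegree. The average of $|\alpha|^2$ over the conjugates of a nonzero cyclotomic integer $\alpha$ is at least $1$. So $\chi$ is nonzero on at most $f_\chi$ simple objects, and if equality holds then its nonzero values are roots of unity.
\item[(R4)] If $\mD$ is a fusion subcategory and $\mM$ is an indecomposable summand of the $\mD$-module $\mC$, then $\FPdim(\mD)$ divides $\sum_{X\in\mM}d_X^2$ \cite[Remark 8.17]{ENO05}. In particular, a simple object fixed by an invertible object of prime order $p$ has dimension divisible by $p$.
\item[(R5)] If all non-invertible simple objects have the same dimension $x$, then $x$ divides the order of the stabilizer in $G$ of each of them. This follows by taking dimensions in $XX^*$.
\item[(R6)] If $\chi(g)\ne1$ with $g\in G$, then $\chi$ vanishes on the objects fixed by $g$. The number of extensions to $R$ of a character $\lambda$ of $G$ is the number of $G$-orbits of simple objects whose stabilizer lies in $\ker\lambda$.
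\end{itemize}

\section{The Drinfeld center}\label{sec:center}

\subsection{Basics}
Let $F:\mZ(\mC)\to\mC$ be the forgetful functor and $I$ its adjoint. Let $\theta$ and $S$ be the twist and the $S$-matrix of $\mZ(\mC)$. The matrix $S/D$ is symmetric and unitary, $d_Z$ divides $D$ for every simple $Z\in\mZ(\mC)$, and $FI(x)=x\sum_XXX^*$; see \cite{EGNO}. By \cite[Theorems 2.5 and 2.13]{Os15}, $I(\one)$ is a sum of distinct simple objects $A_\chi$, one for each character, with
\begin{equation}\label{eq:A}
d(A_\chi)=D/f_\chi,\qquad \theta_{A_\chi}=1,\qquad S_{Z,A_\chi}=\chi(FZ)\,d(A_\chi).
\end{equation}
Here $A_d=\one$. The indicator $\nu_n(X)$ is the trace of the rotation operator on $\Hom(\one,X^{\otimes n})$. By \cite[Theorem 4.1]{NS07},
\begin{equation}\label{eq:FS}
\Tr(\theta_{I(X)}^n)=\sum_Z[FZ:X]\,d_Z\,\theta_Z^n=D\,\nu_n(X).
\end{equation}

\begin{lemma}\label{lem:coprime}
If $Z\in\mZ(\mC)$ is simple and $f_\chi$ is coprime to $D/d_Z$, then $\chi(FZ)=0$. In particular $\chi(FA_\phi)=0$ when $f_\chi$ and $f_\phi$ are coprime.
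\end{lemma}

\begin{proof}
Put $s=S_{Z,A_\chi}/D$. Both $sf_\chi=\chi(FZ)$ and $sD/d_Z$ are eigenvalues of integer matrices, so $s$ is an algebraic integer. Every Galois conjugate of $S/D$ is unitary and has no zero in its first row or column. Hence all conjugates of $s$ have modulus less than $1$, and $s=0$.
\end{proof}

\subsection{Tannakian subcategories}\label{sub:tann}
Let $\Rep(\Gamma)\subset\mZ(\mC)$ be Tannakian. It lies in its own centralizer, so $|\Gamma|$ divides $D$. The largest subobject of $I(\one)$ in $\Rep(\Gamma)$ is a connected \'etale algebra, hence a function algebra $\Fun(\Gamma/H)$. The functor $F$ identifies with the free $I(\one)$-module functor \cite[Lemma 3.5]{DMNO}. So on $\Rep(\Gamma)$ it is restriction to $H$, followed by a full embedding $\Rep(H)\subset\mC$. If $|\Gamma|=D$, then $\mC\simeq\mC(\Gamma,\omega,H,\psi)$ for some $\omega$ and $\psi$, by \cite[Theorem 4.5]{DGNO} and the description of Lagrangian algebras in \cite{DaSi}.

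\begin{lemma}\label{lem:tann}
Let $\mD\subset\mC$ be a fusion subcategory, and let $\Phi$ be the set of characters that agree with $d$ on $\mD$. Assume that $FA_\phi\in\mD$ for all $\phi\in\Phi$. Then these $A_\phi$ generate a Tannakian subcategory $\Rep(\Gamma)$, with image $\Rep(H)\subset\mD$. If $\Rep(H)=\mD$, then
\[
\Fun(\Gamma/H)=\bigoplus_{\phi\in\Phi}A_\phi,\qquad |\Gamma|=D,\qquad \mC\simeq\mC(\Gamma,\omega,H,\psi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:A}, $S_{A_\phi,A_{\phi'}}=d(A_\phi)d(A_{\phi'})$ for $\phi,\phi'\in\Phi$. So these objects centralize each other. Their twists are trivial, so they generate a Tannakian category. By (R2), $[\Gamma:H]\ge\sum_{\phi\in\Phi}d(A_\phi)=D/\FPdim(\mD)$. If $|H|=\FPdim(\mD)$, then $|\Gamma|\le D$ forces equality.
\end{proof}

\section{Exclusions via indicators}\label{sec:ind}

In this section $G=\langle g\rangle$ has prime order $p$ and fixes every non-invertible simple object, and the rank of $\mC$ is $r\ge p+2$.

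\begin{lemma}\label{lem:boson}
We have $\mC\simeq\mB^{C_p}$ for an integral fusion category $\mB$, where a generator $T$ of $C_p$ fixes no simple object of $\mB$ other than $\one$. If $U\ne\one$ is simple in $\mB$, and $X=\bigoplus_jT^jU$ is the corresponding simple object of $\mC$, then
\begin{equation}\label{eq:nu}
\nu_p(X)=\nu_p(U)+(p-1)d_U.
\end{equation}
\end{lemma}

\begin{proof}
By (R6) there are $p-1$ characters with $\chi(g)\neq 1$, all of codegree $p$. In this proof $\chi$ runs over these, and $\phi$ runs over the remaining $r-p$ characters other than $d$. Put $a_Z=[FZ:1]$ and $b_Z=[FZ:g]$. The formula for $FI$ gives
\[
\sum_Za_Zb_Z=r-p,\qquad \sum_Z(a_Z-b_Z)^2=2p.
\]
We have $\nu_n(g)=0$ for $p\nmid n$, and $\nu_{pk}(g)=\nu_p(g)^k$. By \eqref{eq:FS}, the twists occurring in $I(g)$ are therefore the $p$-th roots of $\nu_p(g)$, and each accounts for dimension $D/p$. The twist $1$ occurs, since $\sum a_Zb_Z>0$.

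If some $A_\chi$ occurred in $I(g)$, it would be the whole part of twist $1$, giving $r-p=1$. So $b$ vanishes at $\one$ and at every $A_\chi$, and these objects contribute $p$ to the sum of squares. The objects with nontrivial twist contribute at least $p-1$. Since $\sum_\phi(1-b_{A_\phi})=0$, the contribution of the $A_\phi$ is even, hence zero. Thus each $A_\phi$ occurs once in $I(g)$. Their dimensions add up to $D/p-1$, so $I(g)$ also contains an invertible object $\beta$ with $\theta_\beta=1$.

We have $F\beta=g$. The object $\beta^p$ is a summand of $I(\one)$, and is neither an $A_\chi$ nor an $A_\phi$, so $\beta^p=\one$. Hence $\beta$ generates a Tannakian subcategory $\Rep(C_p)$ that embeds in $\mC$. By \cite[Proposition 2.10]{ENO11}, $\mC\simeq\mB^{C_p}$ and the centralizer of $\beta$ is $\mZ(\mB)^{C_p}$. A $T$-fixed simple object gives a free $G$-orbit in $\mC$, so it must be $\one$.

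The $p(p-1)$ simple objects $\beta^j\otimes A_\chi$ do not centralize $\beta$. They are distinguished by their twists, which are $p$-th roots of unity, and by their double braidings with $\beta$. Their squared dimensions add up to $D^2-D^2/p$. So they are all the simple objects outside $\mZ(\mB)^{C_p}$.

On $\mZ(\mB)^{C_p}$, the functor $F$ is the equivariantization of the forgetful functor of $\mB$. So the part of $I(X)$ in this subcategory has underlying object $\bigoplus_jI_\mB(T^jU)$. It has dimension $Dd_U$ and contributes $D\nu_p(U)$ to $\Tr(\theta^p_{I(X)})$. The rest of $I(X)$ has dimension $(p-1)Dd_U$ and satisfies $\theta^p=1$. This proves \eqref{eq:nu}.
\end{proof}

Suppose that $\mB$ is pointed, with group $B$. Then every characteristic subgroup of $B$ has order $1$ modulo $p$. The fusion rules of $\mC$ depend only on $B$ and its automorphism $T$. For abelian $B$ they are those of $\Rep(\widehat B\rtimes C_p)$.

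\begin{proposition}\label{prop:fpf}
If $p=2$, then $\mB$ is pointed, $B$ is abelian, and $T$ is inversion. If $p=3$ and $U$ is a simple object of $\mB$, then the constituents of $UU^*$ span a $T$-stable fusion subcategory $\mB_U$ of dimension $d_U^2$.
\end{proposition}

\begin{proof}
Let $U\neq\one$ be simple. Put $U_j=T^jU$, $x=d_U$, and $X=\bigoplus_j U_j$. The space $\Hom_\mC(\one,X^{\otimes p})$ consists of the $T$-invariants in
\[
\bigoplus_{i_1,\dots,i_p}\Hom_\mB(\one,U_{i_1}\otimes\dots\otimes U_{i_p}).
\]
The rotation $\rho$ commutes with $T$, so $\nu_p(X)=\frac1p\sum_j\Tr(T^j\rho)$, and $\Tr(\rho)=p\,\nu_p(U)$. For $j\ne0$, the operator $T^j\rho$ has finite order and permutes the summands. It fixes only the $p$ summands whose indices form an arithmetic progression of difference $-j$. So \eqref{eq:nu} gives
\[
(p-1)x\le\sum_{j=1}^{p-1}\dim\Hom(\one,U_0\otimes U_j\otimes\dots\otimes U_{(p-1)j}).
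\]
For $p=2$ this says that $x=1$ and $TU=U^*$. Inversion is then an automorphism, so $B$ is abelian.

For $p=3$ each of the two terms is at most $x$, so both equal $x$. Comparing dimensions and applying $T$, we get $U_iU_j=xU_k^*$ whenever $\{i,j,k\}=\{0,1,2\}$. Computing $U_iU_jU_k$ in two ways gives $U_iU_i^*=U_k^*U_k$ for $i\neq k$. So all six products $U_iU_i^*$ and $U_i^*U_i$ are equal to one $T$-invariant element $W$. Now
\[
WU_1=U_0^*U_0U_1=x(U_2U_0)^*=x^2U_1,
\]
so $W^2=x^2W$, and the constituents of $W$ span a fusion subcategory. Each constituent $V$ satisfies $VU_1=d_VU_1$, that is, $[W:V]=d_V$. Hence the subcategory has dimension $d(W)=x^2$.
\end{proof}

If $p=3$ and $U$ has minimal dimension among the non-invertible simple objects, then $\mB_U$ is pointed, because its simple objects have dimension less than $d_U$.

\section{Group-theoretical models and extensions}\label{sec:models}

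\subsection{Schur multiplier}
Let $K$ be a nontrivial finite group and $M(K)=H^2(K,\mathbb{C}^\times)$. Up to equivalence, $\VVec(K,\omega)$ has at most $|M(K)|$ module categories of rank one. The category of module endofunctors of each of them is $\Rep(K)$, which has rank greater than one.

\begin{lemma}\label{lem:schur}\leavevmode
\begin{enumerate}
\item Consider a faithful extension of $\VVec(K,\omega)$ whose nontrivial components all have rank one. Then it has at most $|M(K)|$ nontrivial components.
\item Let $\Gamma$ be $2$-transitive on $\Gamma/H$, with two-point stabilizer $K\neq1$. If $\mC(\Gamma,\omega,H,\psi)$ has only one simple object outside $\Rep(H)$, then $K$ fixes at most $|M(K)|$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category of module functors from the component of degree $u$ to that of degree $v$ is the component of degree $u^{-1}v$ \cite[Proposition 3.5 and Theorem 6.1]{ENO10}. It has rank one for $u\ne v$. So the nontrivial components are pairwise inequivalent module categories.

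(2) The simple objects of the module category $\mM(H,\psi)$ are indexed by the points $x\in\Gamma/H$. Each spans a rank one module category $\mM_x$ over the stabilizer $\Gamma_x$. The part of $\mC(\Gamma,\omega,H,\psi)$ supported on the orbit of a pair $(x,y)$ is the category of $\VVec(\Gamma_x\cap\Gamma_y,\omega)$-module functors $\mM_x\to\mM_y$; see \cite[Example 9.7.4]{EGNO}. If $x\neq y$ are fixed by $K$, then $\Gamma_x\cap\Gamma_y=K$ and this category has rank one. So $\mM_x$ and $\mM_y$ are inequivalent over $K$.
\end{proof}

\begin{corollary}\label{cor:three}
In the setting of \S\ref{sec:ind}, assume that $p=3$ and $r\le6$. Then $R=\ch(C_7\rtimes C_3)$. In particular $r=5$.
\end{corollary}

\begin{proof}
The rank of $\mB$ is $7$ or $10$. Suppose that $\mB$ is not pointed, and let $U$ be non-invertible of minimal dimension. The group $K$ of invertible objects of $\mB$ has order at most $7$, congruent to $1$ modulo $3$, and divisible by $d_U^2$. So $|K|=4$ and $d_U=2$.

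There is at most one further $T$-orbit, say that of $V$. If $d_V>2$, then $\mB_V$ consists of $K$ and the orbit of $U$. So in every case, $K$ and the simple objects of dimension $2$ span a fusion subcategory, whose adjoint subcategory is spanned by $K$. Its universal grading has at least three nontrivial components, all of rank one. As $|M(K)|\le2$, this contradicts Lemma \ref{lem:schur}(1).

So $\mB$ is pointed. A group of order $10$ has a characteristic subgroup of order $5$, hence $B=C_7$.
\end{proof}

\begin{remark}
This gives an independent exclusion of the type $[1,1,1,3,6]$, which is part of Theorem \ref{thm:input}(1). The proof of \cite[Lemma 5.9]{ABDP} bounds the adjoint subcategory of an extension using a grading of its trivial component only, and we do not rely on that step.
\end{remark}

\subsection{Types $[1,1,2,2,5,5]$ and $[1,1,2,3,3,6]$}
The action of $A_5$ on $A_5/D_5$ is $2$-transitive with two-point stabilizer $C_2$. So $\mC(A_5,1,D_5,1)$ has type $[1,1,2,2,5,5]$. The category $\mC(A_5,1,S_3,1)$ has type $[1,1,2,3,3,6]$ by \cite[\S6.5]{ABDP}.

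\begin{lemma}\label{lem:A5}
If $\mC\simeq\mC(A_5,\omega,H,\psi)$ with $|H|$ even, then no character of $R$ takes the value $\sqrt{-1}$.
\end{lemma}

\begin{proof}
The class of $\omega$ is trivial on $H$, hence on every subgroup of order $2$. The order $n$ of $\theta$ is the least common multiple of the numbers $|C|\cdot\mathrm{ord}(\omega|_C)$, over the maximal cyclic subgroups $C$ \cite[Theorem 9.2]{NS07}. So $4\nmid n$. The entries of $S$ lie in $\mathbb{Q}(\zeta_n)$ \cite[Proposition 5.7]{NS10}. By \eqref{eq:A}, so does $\chi(X)=\chi(FI(X))/f_\chi$.
\end{proof}

\subsection{Types $[1,1,1,1,2,2]$ and $[1,1,1,1,2,4]$}\label{sub:J}
Let $E=C_2^2$. We identify the metric group $\widehat E\oplus E$ of $\mZ(\VVec(E))$ with the space $V$ of $2\times2$ matrices over $\mathbb{F}_2$, with quadratic form $(-1)^{\det}$. The forgetful functor takes a matrix to its second row. Let $L$ be its kernel. Let $\gamma\in S_3=\mathrm{GL}_2(\mathbb{F}_2)$ act on $V$ by left multiplication, followed by the exchange of the two columns when $\gamma$ is odd. This defines a homomorphism from $S_3$ to $O(V)$, which is the Brauer--Picard group of $\VVec(E)$ \cite[Corollary 1.2]{ENO10}.

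The subgroup $C_3$ fixes no nonzero vector, so $H^3(S_3,V)=0$. Also $H^4(S_3,\mathbb{C}^\times)=0$. By \cite[Theorem 1.3]{ENO10} there is a corresponding extension $\mG=\bigoplus_{\gamma\in S_3}\mG_\gamma$ of $\VVec(E)$.

The stabilizer of $L$ is the upper triangular subgroup $\{1,\tau\}$. For any other $\gamma$ we have $\gamma L\cap L=0$, so $\gamma L$ maps onto $E$. Then $E$ fixes the simple objects of $\mG_\gamma$, so there is just one, of dimension $2$. Hence $\mathcal{J}=\bigoplus_{\gamma\in C_3}\mG_\gamma$ has type $[1,1,1,1,2,2]$, with fusion rules
\[
XX^*=\sum_{e\in E}e,\qquad X^2=2X^*.
\]

Since $\tau L=L$, the bimodule category $\mG_\tau$ comes from an autoequivalence of $\VVec(E)$ (see \cite{NR}). So its simple objects are invertible, and conjugation by any of them exchanges the two coordinates of $E=V/L$. The invertible objects of $\mG$ therefore form the group $D_4$, and there is one of order $2$ in $\mG_\tau$. Conjugation by it is an action of $C_2$ on $\mathcal{J}$. This action fixes two invertible objects, exchanges the other two, and exchanges $X$ and $X^*$. Thus $\mathcal{J}^{C_2}$ has type $[1,1,1,1,2,4]$.

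\begin{remark}
The codegrees of $\mathcal{J}^{C_2}$ are $4,4,4,8,12,24$; see \S\ref{sub:near}. The exclusion in dimension $24$ in \cite[\S5.3]{DS} starts from a different list of codegrees, and does not apply to this ring.
\end{remark}

\section{Simple rings}\label{sec:simple}

In this section $\mC$ is simple and not pointed.

\begin{lemma}\label{lem:mixed}
If $\mC$ is not equivalent to any $\Rep(H)$, then the dimension of every simple object $Z\ne\one$ of $\mZ(\mC)$ has at least two prime factors.
\end{lemma}

\begin{proof}
The category $\mC$ has no nontrivial invertible object and no nontrivial grading. So $\mZ(\mC)$ has no nontrivial invertible object. If some $d_Z$ is a prime power, then $\mZ(\mC)$ has a nontrivial symmetric subcategory \cite[Corollary 7.2]{ENO11}. That subcategory is not $\mathrm{sVec}$, so it contains a nontrivial Tannakian category $\Rep(\Gamma)$. By simplicity, the image $\Rep(H)$ of $\Rep(\Gamma)$ is $\mC$ or $\VVec$. In the second case $\mC$ would be faithfully $\Gamma$-graded \cite[Proposition 2.9]{ENO11}.
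\end{proof}

\begin{proposition}\label{prop:prime}
Assume that $\mC$ is not equivalent to any $\Rep(H)$. Let $D=pD'$ with $p$ a prime not dividing $D'$. Suppose that the codegrees divisible by $p$ are $D$ and $t$ copies of $p$. Then there are divisors $n_j$ of $D'$, each with at least two prime factors, and integers $v_j\equiv tn_j\pmod p$, such that
\[
\sum_jv_j^2=t(2p-1-t),\qquad \sum_jv_jn_j=-t-t(p-1)D'.
\]
\end{proposition}

\begin{proof}
Let $\chi_1,\dots,\chi_t$ be the characters of codegree $p$. For simple $Z\in\mZ(\mC)$ put $v_Z=\sum_i\chi_i(FZ)$, which is an integer by (R3). By \eqref{eq:A} and unitarity,
\[
\sum_Zv_Z^2=tp^2,\qquad\sum_Zv_Zd_Z=0.
\]
If $v_Z\ne0$, then $d_Z$ divides $D'$ by Lemma \ref{lem:coprime}. By (R1),
\[
[FZ:1]=\frac{d_Z}{D}+\frac{v_Z}{p}+\sum_{p\nmid f_\phi}\frac{\phi(FZ)}{f_\phi}.
\]
Hence $d_Z+D'v_Z\equiv0\pmod p$. Comparing with $Z=\one$, where $v_\one=t$, we get $v_Z\equiv td_Z\pmod p$. For $Z=A_{\chi_i}$ the last sum vanishes by Lemma \ref{lem:coprime}, so $v_Z=p-1$. Now take the pairs $(d_Z,v_Z)$ with $v_Z\neq0$ and $Z\ne\one,A_{\chi_1},\dots,A_{\chi_t}$, and apply Lemma \ref{lem:mixed}.
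\end{proof}

No character has codegree $2$. Indeed, by (R3) such a character would be supported on $1$ and one other object $X$, and orthogonality with $d$ would give $d_X=1$.

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Suppose that one of the rings has a categorification. It is not equivalent to any $\Rep(H)$. In each case we apply Proposition \ref{prop:prime} with $p$ and $t$ odd. Then $\sum v_jn_j$ is odd, so we may assume that $v_1$ and $n_1$ are both odd.

\emph{Dimension $504$.} The codegrees are $7,7,7,8,9,9,9,9,504$. Take $p=7$. Every odd divisor of $D'=72$ is a power of $3$, a contradiction.

\emph{Dimension $1092$.} The codegrees are $4,7,7,7,12,12,13,13,1092$. Take $p=7$, so that $D'=156$ and $\sum v_j^2=30$. Then $n_1=39$ and $v_1\equiv5\pmod 7$, so $v_1=5$. It follows that $\sum v_jn_j>-5\cdot156$, whereas this sum equals $-3-18\cdot156$.

\emph{Dimension $1320$.} The five numbers $h=D/f_\chi$ with $\chi\ne d$ add up to $1319$. They divide $1320$, are at most $440$, and have at least two prime factors. Those prime to $11$ divide $120$, and their sum is $10$ modulo $11$. There are at most two of them, since $3\cdot120+2\cdot440<1319$.

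If there are two, their sum is $21$, $32$, $54$ or $120$. The other three then add up to at least $1199$, hence to $1210$ or $1320$, and the total is not $1319$. So there is one, equal to $10$ or $120$. The other four, divided by $11$, are divisors of $120$ with sum $119$ or $109$. The possibilities are
\[
(40,40,24,15),\qquad(40,40,24,5),\qquad(40,30,24,15).
\]
In each case the only $h$ prime to $5$ is $264$. So we may take $p=5$ and $t=1$, with $D'=264$ and $\sum v_j^2=8$. Then $n_1=33$ and $v_1\equiv3\pmod5$. As $v_1$ is odd, $v_1^2\ge9$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:simple}
If $\mC$ has rank $6$, then $R=\ch(\PSL(2,7))$.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:input}(3) and \ref{thm:exotic}, it suffices to show that $D<200000$. Let $3\le f_1\le\dots\le f_5\le D$ be the codegrees. Put
\[
q=1-\sum_{i\le4}\frac1{f_i}=\frac1{f_5}+\frac1D,
\]
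and let $n$ be the denominator of $q$. With $h=D/f_5$ we have $nqD=n(h+1)$. So $h$ divides $n$, and $D\le(n+1)/q$.

If $f_1=f_2=3$, then $4\le f_3\le12$ and $f_4\le9f_3/(f_3-3)$. Thus $n\le3f_3f_4\le432$, and $D\le432\cdot433=187056$.

If $f_2\ge4$, then $f_1\le6$, $f_2\le7$, $f_3\le9$ and $f_4\le18$. For $f_4\ge9$ we have $q\ge1/18$ and $n\le6804$. For $f_4\le8$ we have $n\le840$ and $q\ge1/60$, the minimum being attained at $(3,4,5,5)$. Both cases give $D<200000$.
\end{proof}

\section{Rank 6 and proof of Theorem \ref{thm:main}}\label{sec:rank6}

The thirteen models exist by \S\ref{sec:models}, and their fusion rings are distinct. For the converse we may assume that $\mC$ has rank $6$, is not pointed, and has commutative Grothendieck ring (Theorem \ref{thm:input}(2)).

\subsection{A subcategory of rank 5}\label{sub:near}
Suppose that $\mC$ has a fusion subcategory $\mD$ of rank $5$, so that $\mC$ is near-integral in the sense of \cite{DS}. Put $N=\FPdim(\mD)$. The remaining simple object $Y$ satisfies
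\[
XY=d_XY\quad(X\in\mD),\qquad Y^2=\sum_{X\in\mD}d_XX+(d_Y-m)Y,
\]
where $m=N/d_Y$ is a positive integer. So $R$ is determined by the ring of $\mD$ and by $m$.

There is one character $\phi\ne d$ that agrees with $d$ on $\mD$, and $\phi(Y)=-m$. The other four are characters of $\mD$ extended by zero. Put $A=A_\phi$ and $a=d(A)$. Then
\[
a=\frac{N+d_Y^2}{N+m^2}=\frac{d_Y}{m},\qquad N=m^2a,\qquad D=N(a+1).
\]
By Theorem \ref{thm:input}(1), $N\in\{5,8,14,20,21,24,60\}$. So either $m=1$, or $m=2$ and $N\in\{8,20,24,60\}$.

The object $FA$ contains $\one$ and has dimension $a\le d_Y$, so it lies in $\mD$. By Lemma \ref{lem:tann}, $A$ generates a Tannakian category $\Rep(\Gamma)$ with image $\Rep(H)\subset\mD$. By \cite[Theorem 4.10]{DMNO}, the subcategory $\mD$ corresponds to an \'etale subalgebra of $I(\one)$ of dimension $D/N=a+1$. The summands of $I(\one)$ other than $\one$ and $A$ have dimension at least $D/N$, so this subalgebra is $\one\oplus A$.

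Thus $\one\oplus A=\Fun(\Omega)$, where $\Gamma$ acts faithfully and $2$-transitively on a set $\Omega$ of size $a+1$. The group $H$ fixes a point, because $\Fun(\Omega)\subset\Fun(\Gamma/H)$. It is transitive on the other $a$ points, because $[FA:1]=1$. In particular $a$ divides $|H|$.

\smallskip
\emph{Case $m=1$.} Here $|H|=N$, so $\mD=\Rep(H)$ and $\Gamma$ is sharply $2$-transitive. Then $N+1$ is a prime power, so $N\in\{8,24,60\}$. Since $H$ has five conjugacy classes, it is $D_4$, $Q_8$, $S_4$ or $A_5$. A Frobenius complement has at most one involution, so $H=Q_8$. Hence $R=\ch(C_3^2\rtimes Q_8)$.

\smallskip
\emph{Case $m=2$ and $N=8$.} The object $Y$ spans a rank one module category over $\mD$, so $\mD$ is the representation category of a semisimple Hopf algebra of dimension $8$. By Masuoka's classification \cite{Ma}, its ring is $\ch(D_4)$. So there is only one possible ring $R$. It is the ring of $\mathcal{J}^{C_2}$, which contains the rank $5$ subcategory $\VVec(E)^{C_2}$.

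\smallskip
\emph{Case $m=2$ and $N\in\{20,24,60\}$.} Here $a=5$, $6$ or $15$. The types of $\mD$ show that either $\Rep(H)=\mD$, or $N=24$ and $H=S_3$.

In the latter case $\Gamma$ has degree $7$ and order $42$, $84$ or $168$. In the first two orders the Sylow $7$-subgroup is normal, so the point stabilizers are cyclic and cannot contain $H$. Hence $|\Gamma|=D$ and $\mC\simeq\mC(\Gamma,\omega,S_3,\psi)$. The simple objects of this category have dimension at most $6$, but $d_Y=12$.

So $H$ is $F_5$, $S_4$ or $A_5$, and $\mC\simeq\mC(\Gamma,\omega,H,\psi)$ with $\Omega=\Gamma/H$. A two-point stabilizer $K\subset H$ has order $4$ and fixes $1+[N_H(K):K]$ points. For $F_5$ the group $K$ is cyclic, so $|M(K)|=1$. For $S_4$ and $A_5$ we have $N_H(K)\ne K$ and $|M(K)|\le2$. All three contradict Lemma \ref{lem:schur}(2).

\medskip
From now on \emph{$\mC$ has no fusion subcategory of rank $5$}. In particular $|G|\le4$.

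\subsection{One or three invertible objects}
If $G$ is trivial, then $\mC$ is simple by Theorem \ref{thm:input}(1), and Proposition \ref{prop:simple} applies. If $|G|=3$, then by (R5) the three non-invertible objects do not form one orbit. So they are fixed, which contradicts Corollary \ref{cor:three}.

\subsection{Four invertible objects}
Let $X$ and $Y$ be the non-invertible simple objects, of dimensions $x$ and $y$. Put $\Sigma=\sum_{g\in G}g$.

Suppose first that $G$ exchanges $X$ and $Y$, with stabilizer $\{1,h\}$. By (R5), $x=y=2$. Then $XX^*=YY^*=1+h+W$, with $W$ simple and self-dual of dimension $2$. We may assume $W=X$. The ring is then determined by $G$, and is $\ch(D_6)$ or $\ch(C_3\rtimes C_4)$.

Now suppose that $G$ fixes $X$ and $Y$. By (R4), $x$ and $y$ are even. If $x=y=2$, then $XX^*=YY^*=\Sigma$, and $\mC$ is a $C_3$-extension of its pointed part. Lemma \ref{lem:schur}(1) gives $G=C_2^2$, so $R$ is the ring of $\mathcal{J}$.

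Otherwise $D\ge24$. Three characters are nontrivial on $G$, and they have codegree $4$. Let $\phi,\phi'$ be the other two characters different from $d$, with codegrees $f\le f'$. Put $\xi=\phi(X)$ and $\eta=\phi(Y)$. Then
\[
\frac1f+\frac1{f'}+\frac1D=\frac14,\qquad f=4+|\xi|^2+|\eta|^2,\qquad 4+x\xi+y\eta=0.
\]
In particular $f\le9$.

\smallskip
\emph{Case $f\le8$.} Then $f'>8$, so $\xi$ and $\eta$ are integers by (R3). If $\eta=0$, the identity $Xz_\phi=\xi z_\phi$ shows that $G$ and $X$ span a subring of rank $5$. So $\eta\ne0$, and likewise $\xi\ne0$. As $x+y>4$, we may assume $(\xi,\eta)=(1,-1)$ and $y=x+4$. Write $X^2=\Sigma+uX+vY$. Applying $\phi$ gives $v=u+3$. Applying $d$ then gives $(x+2)(x-5-2u)=6$. So $x=4$ and $u=-1$, which is absurd.

\smallskip
\emph{Case $f=9$.} Then $36$ divides $D$ and $1/D\ge1/36$. So $D=36$, $f'=9$ and $x=y=4$. If $Y=X^*$, then $|\xi|^2=5/2$, which is not an algebraic integer. So $\xi$ and $\eta$ are real, and $\phi,\phi'$ take the values $(1,-2)$ and $(-2,1)$ on $(X,Y)$. The character table is now determined by $G$.

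The objects $FA_\phi$ and $FA_{\phi'}$ have dimension $4$ and contain $\one$, so they are sums of invertible objects. By Lemma \ref{lem:coprime}, both equal $\Sigma$. Lemma \ref{lem:tann} gives groups $H\subset\Gamma$ with $\widehat H=G$, such that $\Fun(\Gamma/H)$ restricts to $H$ as the trivial representation plus two regular ones. So $H$ is a Frobenius complement of order $4$, hence cyclic. Thus $R=\ch(C_3^2\rtimes C_4)$.

\subsection{Two invertible objects}
Let $G=\{1,g\}$. Call a character \emph{even} if $\chi(g)=1$, and \emph{odd} otherwise. By (R2), the reciprocals of the codegrees of each kind add up to $1/2$. There are one, two or three free $G$-orbits of simple objects, counting $G$ itself.

If there is one, Proposition \ref{prop:fpf} applies with $|B|=9$. So $R$ is $\ch(D_9)$ or $\ch(C_3^2\rtimes C_2)$.

If there are three, the three even characters have even codegrees. Then $D/2$ is a denominator in an Egyptian fraction of length $3$, so $D\le12$. But $D\ge2+4\cdot4$.

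So assume that the simple objects are $1,g,X,gX,Y_1,Y_2$, with $gY_i=Y_i$. Put $x=d_X$ and $y_i=d_{Y_i}$. The two odd characters have even codegrees, hence both have codegree $4$. Their values are
\begin{equation}\label{eq:oddchar}
(1,-1,\pm\epsilon,\mp\epsilon,0,0),
\end{equation}
where $\epsilon=1$ if $X^*=X$, and $\epsilon=\sqrt{-1}$ if $X^*=gX$. The $y_i$ are even by (R4), and $4$ divides $D$. So $x$ is odd and $D\ge28$.

Let $\phi_1,\phi_2,\phi_3$ be the even characters other than $d$, with codegrees $f_1\le f_2\le f_3$. We record each by its values $(\xi,\eta_1,\eta_2)$ on $(X,Y_1,Y_2)$. The number $\xi$ is real, and
\begin{equation}\label{eq:even}
f=2+2\xi^2+|\eta_1|^2+|\eta_2|^2,\qquad 2+2x\xi+y_1\eta_1+y_2\eta_2=0,\qquad \sum_i\frac1{f_i}=\frac12-\frac1D.
\end{equation}
The last sum is at least $13/28$, so $3\le f_1\le6$. If only one of $\xi,\eta_1,\eta_2$ is nonzero, the second equation shows that it is some $\eta_i=-1$, with $y_i=2$ and $f=3$.

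\subsubsection{Case $f_1=3$}
By (R3) we may assume $\phi_1=(0,-1,0)$ and $y_1=2$. The identity $Y_1z_{\phi_1}=-z_{\phi_1}$ gives $Y_1^2=1+g+Y_1$. So $1,g,Y_1$ span a subcategory $\mD$ with ring $\ch(S_3)$. By (R2), $\phi_2$ and $\phi_3$ agree with $d$ on $\mD$. Evaluating all characters, we find $Y_1X=X+gX$ and $Y_1Y_2=2Y_2$.

By (R4) we can write $x=3a$ and $y_2=6b$, so that $D=6(1+3a^2+6b^2)\ge60$. For $\phi_2$ and $\phi_3$, with $\eta=\eta_2$, we have
\[
f=6+2\xi^2+\eta^2,\qquad 1+a\xi+b\eta=0,\qquad \frac1{f_2}+\frac1{f_3}=\frac16-\frac1D.
\]
So $f_2\le13$. If $f_2=13$, then $D\le78$ and $156$ divides $D$, which is impossible. Hence $f_2\le12<f_3$, and both characters are integer-valued.

If one of them has $\eta=0$, then $Xz_\phi=\xi z_\phi$ yields a subring of rank $5$. If one has $\xi=0$, then $b=1$, and in the same way $1,g,Y_1,Y_2$ span a subring. Its type $[1,1,2,6]$ contradicts Proposition \ref{prop:fpf}. So $\xi\eta\ne0$ for both. As $9\nmid D$, we get $f_2=12$. Then $12<f_3\le15$, so $f_3=15$, $D=60$ and $a=b=1$. The type is $[1,1,2,3,3,6]$, with
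\[
\phi_2=(1,2,-2),\qquad \phi_3=(-2,2,1).
\]

The object $FA_{\phi_3}$ has dimension $4$ and contains $\one$ once. By Lemma \ref{lem:coprime} both odd characters vanish on it, so it is $1+g+Y_1$. By \eqref{eq:A} and the symmetry of $S$, we get $\phi_3(FA_{\phi_2})=5=d(A_{\phi_2})$. So $FA_{\phi_2}\in\mD$. Lemma \ref{lem:tann} now gives $\mC\simeq\mC(\Gamma,\omega,S_3,\psi)$.

The group $\Gamma$ has order $60$ and an irreducible representation of degree $5$. So its Sylow $5$-subgroup is not normal, and $\Gamma=A_5$. By Lemma \ref{lem:A5}, $\epsilon=1$ in \eqref{eq:oddchar}. The character table is determined, so this case gives at most one ring.

\subsubsection{Case $f_1=4$}
At least two values of $\phi_1$ are nonzero. By (R3), $\xi=0$ and $\eta_1,\eta_2$ are roots of unity. If $Y_2=Y_1^*$, then \eqref{eq:even} gives $y_1=y_2=2$. Then $Y_1Y_1^*-1-g$ is a self-dual simple object of dimension $2$, and there is none. So the $Y_i$ are self-dual, and we may assume $\phi_1=(0,1,-1)$.

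Orthogonality with $\phi_1$ gives $y_2=y_1+2$, and $\eta_2=\eta_1+2$ for $\phi_2$ and $\phi_3$. Put $y=y_1+1$ and $\eta=\eta_1+1$. Then
\[
D=4+2x^2+2y^2\ge40,\qquad f=4+2\xi^2+2\eta^2,\qquad 2+x\xi+y\eta=0,
\]
and $9/40\le1/f_2+1/f_3<1/4$. So $4<f_2\le8<f_3$, and both characters are integer-valued. As $x$ and $y$ are odd, $\xi\equiv\eta\pmod2$, so $4$ divides $f_2$ and $f_3$. Then $1/f_2+1/f_3\le1/8+1/12<9/40$, a contradiction.

\subsubsection{Case $f_1\ge5$}
Here \eqref{eq:even} gives $f_2\le7$ and $f_3\le15$. The solutions $(f_1,f_2,f_3;D)$ with $D\ge28$ and $f_i\mid D$ are
\begin{gather*}
(5,5,11;110),\quad(5,5,12;60),\quad(5,5,15;30),\quad(5,6,8;120),\\
(5,6,10;30),\quad(5,7,7;70),\quad(6,6,7;42).
\end{gather*}
Only two of them satisfy $4\mid D$.

For $(5,6,8;120)$ the even characters are integer-valued. Up to exchanging the $Y_i$, we have $\phi_1=(\pm1,\pm1,0)$ and $\phi_2=(\pm1,\pm1,\pm1)$. Their inner product is odd, which contradicts orthogonality.

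For $(5,5,12;60)$ we may assume that $(x,y_1,y_2)$ is $(3,2,6)$ or $(5,2,2)$. No subset of the $1/f_i$ has sum $1/3$, so by (R2) there is no subring $\ch(S_3)$. Hence $Y_1Y_1^*=1+g+Y_2$, so $y_2=2$, and likewise $Y_2Y_2^*=1+g+Y_1$. The type is $[1,1,2,2,5,5]$, and $1,g,Y_1,Y_2$ span a subcategory $\mD$ with ring $\ch(D_5)$. By (R2), $\phi_1$ and $\phi_2$ are its characters of codegree $5$ extended by zero. Then $\phi_3=(-1,2,2)$.

The object $FA_{\phi_3}$ has dimension $5$ and contains $\one$, so it lies in $\mD$. By Lemma \ref{lem:coprime}, $\phi_1$ vanishes on it. So it contains some $Y_i$, and generates $\mD$. As in the case $f_1=3$, Lemma \ref{lem:tann} gives $\mC\simeq\mC(A_5,\omega,D_5,\psi)$, and Lemma \ref{lem:A5} gives $\epsilon=1$. Again there is at most one ring.

The two rings of dimension $60$ found above must therefore be those of $\mC(A_5,1,S_3,1)$ and $\mC(A_5,1,D_5,1)$. This completes the proof of Theorem \ref{thm:main}. \qed

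\section{Odd-dimensional case}\label{sec:odd}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Assume that $\mC$ has rank $9$, has odd dimension, and is not pointed. Then $R$ is commutative by Theorem \ref{thm:input}(4). No simple object other than $\one$ is self-dual \cite[Corollary 8.2]{NS07}. Decomposing $XX^*$ shows that every $d_X$ is odd. By Brauer's permutation lemma, $d$ is the only real character. So the other characters come in conjugate pairs and satisfy $\sum_X\chi(X)^2=0$.

\smallskip
\emph{Case $|G|=3$.} Duality pairs off the $G$-orbits of non-invertible objects. So by (R5) these objects are all fixed, and the category $\mB$ of Lemma \ref{lem:boson} has rank $19$. If $\mB$ were not pointed, Proposition \ref{prop:fpf} would give a $T$-stable pointed subcategory of rank $x^2$, with $x>1$ odd and prime to $3$. This exceeds $19$. So $R=\ch(C_{19}\rtimes C_3)$.

\smallskip
\emph{Case $|G|=5$ or $7$.} All non-invertible objects are fixed. If they have the same dimension, then $\mB$ is pointed by (R5), with $(p,|B|)=(5,21)$ or $(7,15)$. The characteristic subgroup of order $7$, respectively $5$, excludes this.

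So the type is $[1,1,1,1,1,5a,5a,5b,5b]$ with $a<b$, and $D\ge505$. Apart from $d$, the characters trivial on $G$ form two pairs, with codegrees $f\le f'$ satisfying $2/f+2/f'+1/D=1/5$. Hence $f\le19<f'$. Let $\phi$ have codegree $f$, and let $u,v$ be the sums of its values on the two dual pairs. These are integers by (R3), and
\[
u^2+v^2=f-10,\qquad 1+au+bv=0.
\]
So $f$ is $11$ or $15$. If $f=15$, then $30<f'<31$. Thus $f=11$ and $a=1$.

Now $\mB$ has eleven invertible objects and ten simple objects of dimension $b$. It is commutative by Theorem \ref{thm:input}(4), and $b=11$ by (R5). Lemma \ref{lem:boson}, applied to $\mB$, gives a group of order $111$ with a fixed-point-free automorphism of order $11$. Its characteristic subgroup of order $37$ makes this impossible.

\smallskip
\emph{Case $|G|=1$.} Let $X_1,\dots,X_4$ represent the dual pairs. For $\chi\ne d$ put $u_i=\chi(X_i+X_i^*)$. Then
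\[
\sum_iu_i^2=f_\chi-2,\qquad 1+\sum_id_{X_i}u_i=0.
\]
At least two $u_i$ are nonzero, so $f_\chi\ge5$ by (R3). If $f_\chi=5$, exactly two are nonzero, say $u_1$ and $u_2$, and $u_1^2+u_2^2=3$. Both are then quadratic irrationals with conjugates in $(-\sqrt3,\sqrt3)$, which forces them to be of the form $(\pm1\pm\sqrt5)/2$. The linear equation gives $d_{X_1}=d_{X_2}=1$, a contradiction.

So the four pairs have odd codegrees $f_i\ge7$, with $2\sum_i1/f_i+1/D=1$ and $D\ge73$. The only solution is $(7,7,7,15)$, with $D=105$. An integral fusion category of dimension $105$ is group-theoretical \cite[Theorem 9.2]{ENO11}, and every group of order $105$ is solvable. So $\mC$ is solvable and has a nontrivial invertible object \cite[Proposition 4.5]{ENO11}, a contradiction.
\end{proof}

\begin{thebibliography}{DMNO}

\bibitem[ABDP]{ABDP} M.~A. Alekseyev, W. Bruns, J. Dong, S. Palcoux, \emph{Classifying integral Grothendieck rings up to rank 5 and beyond}, arXiv:2507.07023.

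\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).

\bibitem[DaSi]{DaSi} A. Davydov, D. Simmons, \emph{On Lagrangian algebras in group-theoretical braided fusion categories}, J. Algebra 471 (2017).

\bibitem[DPP]{DPP} J. Dong, S. Palcoux, A. Plessis, \emph{Classifying Grothendieck rings of fusion categories of rank four}, arXiv:2609.33272.

\bibitem[DS]{DS} J. Dong, A. Schopieray, \emph{Near-integral fusion}, arXiv:2407.15955.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Group-theoretical properties of nilpotent modular categories}, arXiv:0704.0195.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[ENO05]{ENO05} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

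\bibitem[ENO10]{ENO10} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[ENO11]{ENO11} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[JL]{JL} D. Jordan, E. Larson, \emph{On the classification of certain fusion categories}, J. Noncommut. Geom. 3 (2009).

\bibitem[La]{La} H. Larson, \emph{Pseudo-unitary non-self-dual fusion categories of rank 4}, J. Algebra 415 (2014).

\bibitem[LPR22]{LPR22} Z. Liu, S. Palcoux, Y. Ren, \emph{Classification of Grothendieck rings of complex fusion categories of multiplicity one up to rank six}, arXiv:2010.10264.

\bibitem[LPR23]{LPR23} Z. Liu, S. Palcoux, Y. Ren, \emph{Interpolated family of non group-like simple integral fusion rings of Lie type}, arXiv:2102.01663.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Semisimple Hopf algebras of dimension 6, 8}, Israel J. Math. 92 (1995).

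\bibitem[NS07]{NS07} S.-H. Ng, P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).

\bibitem[NS10]{NS10} S.-H. Ng, P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[NR]{NR} D. Nikshych, B. Riepel, \emph{Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories}, J. Algebra 411 (2014).

\bibitem[Os03]{Os03} V. Ostrik, \emph{Fusion categories of rank 2}, Math. Res. Lett. 10 (2003).

\bibitem[Os15]{Os15} V. Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015).

\bibitem[Sc23]{Sc23} A. Schopieray, \emph{Fixed-point-free fusion automorphisms}, arXiv:2306.01666.

\bibitem[Sc26]{Sc26} A. Schopieray, \emph{Greedy fusion}, arXiv:2607.13126.

\bibitem[WDL]{WDL} K. Wang, J. Dong, L. Li, \emph{Grothendieck rings of strictly weakly integral fusion categories of rank six}, arXiv:2609.23559.

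\end{thebibliography}

\end{document}
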